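# A short Gaussian proof of the Busemann–Petty theorem in real, complex and quaternionic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Busemann–Petty problem in $\mathbb R^n$, $\mathbb C^n$ or $\mathbb H^n$ has an affirmative answer exactly when $n\le 2+2/d$, where $d$ is the real dimension of the scalars. We prove this, together with Rubin's extension to $d=8$, using only Brunn's concavity theorem and elementary Gaussian integrals. The affirmative part comes from monotonicity in the variance, and the counterexamples from convexity in the variance. The method also gives Rubin's comparison theorem for powers of the Laplacian.

## 1. The theorem and its earlier proofs

Let $d\in\{1,2,4,8\}$ and $n\ge2$, and put $N=dn$ and $m=N-d$. Fix real $d\times d$ matrices $A_0=I,A_1,\dots,A_{d-1}$ such that
$$A_ix\cdot A_kx=\delta_{ik}|x|^2\qquad\text{for all }x.\tag{1}$$
They act block by block on $\mathbb R^N=(\mathbb R^d)^n$, where (1) still holds. For $\lambda\in\mathbb R^d$ put $g_\lambda=\sum\lambda_iA_i$. This map is orthogonal when $|\lambda|=1$.

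A convex body $K\subset\mathbb R^N$ is *invariant* if $g_\lambda K=K$ whenever $|\lambda|=1$. In particular, $K=-K$. For $\theta$ in the unit sphere $\mathbb S$ of $\mathbb R^N$, put
$$V_\theta=\operatorname{span}(A_0\theta,\dots,A_{d-1}\theta),\qquad H_\theta=V_\theta^\perp,\qquad S_K(\theta)=\operatorname{vol}_m(K\cap H_\theta).$$
We write $|K|$ for the volume of $K$ and $\rho_K$ for its radial function. We call $K$ *smooth* if $\rho_K\in C^\infty(\mathbb S)$.

**Theorem 1** (Rubin [R, Theorems 5.4 and 5.5]).

**(a)** *If $n\le2+2/d$, and $K,L$ are invariant convex bodies with $S_K\le S_L$ on $\mathbb S$, then $|K|\le|L|$.*

**(b)** *If $n>2+2/d$, there are smooth invariant convex bodies $K,L$ with $S_K\le S_L$ on $\mathbb S$ and $|K|>|L|$.*

Take the $A_i$ to be multiplication, on the left or on the right, by the standard units of $\mathbb K=\mathbb R,\mathbb C$ or $\mathbb H$. The invariant bodies are then the unit balls of norms on $\mathbb K^n$, and the $H_\theta$ are the $\mathbb K$-hyperplanes. So the answer is affirmative exactly for $n\le4$ in $\mathbb R^n$, for $n\le3$ in $\mathbb C^n$, and for $n=2$ in the left and right spaces $\mathbb H^n$.

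### Earlier proofs

The real problem was posed in [BP] and solved through the work of many authors, including Lutwak [L], Papadimitrakis [P], Gardner [G1, G2] and Zhang [Zh]. Gardner, Koldobsky and Schlumprecht [GKS] gave a unified solution using Fourier transforms of distributions. Barthe, Fradelizi and Maurey [BFM] shortened it by deriving its Radon inversion formulas for smooth bodies in an elementary way. Both proofs rely on the equivalence of the problem with a question about intersection bodies.

Two papers from 2026 reprove parts of the real case. Lin, Liu and Xiong [LLX] settle the comparison problem for three-dimensional sections, which includes $\mathbb R^4$. They use Gaussian smoothing, Fourier inversion and the Blaschke–Petkantschin formula. Zvavitch [Zv2] perturbs a cylinder to obtain counterexamples in $\mathbb R^n$, $n\ge5$, which also have smaller projections.

The complex case is due to Koldobsky, König and Zymonopoulou [KKZ]. Zymonopoulou [Zy] applied their method to bodies invariant under the diagonal action of $SO(d)$. Rubin [R] proved Theorem 1 using cosine transforms. For (a), these three proofs use analytic continuation, regularity of parallel section functions and smooth approximation. For (b), they use Koldobsky's second derivative test [K1, K2], a theorem on sections of generalized intersection bodies, and inversion of an integral transform.

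### What is new

The contribution is the proof in Sections 2–4, which uses none of this machinery. Its only geometric input is Brunn's theorem.

- For (a), one averaging argument handles $\mathbb R^3$, $\mathbb R^4$ and $\mathbb C^3$ together. It applies directly to nonsmooth bodies, and no section function is differentiated.
- For (b), one construction handles all $d$ and $n$. The perturbation is a second difference of powers of the radial functions of three ellipsoids, so no transform has to be inverted.
- The threshold has the same source in both parts. The condition $n\le2+2/d$ is $m\le d+2$, which says that $|y|^{-d-2}$ is not integrable at the origin of $\mathbb R^m$.

Several ideas are inherited. The reduction (4) below and the perturbation of a power of the radial function go back to Lutwak [L]; we use the former in the elementary form of [Zv1]. Brunn's theorem is also the source of positivity in [G2, Zh, GKS]. Testing an $\ell_4$-sum against a narrow Gaussian is the idea behind the second derivative test [K1].

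## 2. Three standard facts

Put
$$[x,y]=(x\cdot A_iy)_{i=0}^{d-1}\in\mathbb R^d.$$
By (1), the matrices $A_1,\dots,A_{d-1}$ are skew-symmetric, so $|[x,y]|=|[y,x]|$. For $e\in\mathbb S$, let $P_e$ be the orthogonal projection onto $H_e$. If $K$ is invariant, then $K\cap V_e$ is a Euclidean ball of radius $\rho_K(e)$. Its volume is $\kappa_d\rho_K(e)^d$, where $\kappa_d$ is the volume of the unit ball of $\mathbb R^d$.

**Brunn's theorem** (a form of the Brunn–Minkowski inequality; see [S]). *If $K=-K$ is a convex body and $E$ is a $k$-dimensional subspace, then $y\mapsto\operatorname{vol}_k(K\cap(E+y))^{1/k}$ is even and concave on the projection of $K$ onto $E^\perp$.* In particular, this function is continuous at $0$ and nonincreasing along each ray from $0$.

**Gaussians.** On a $k$-dimensional Euclidean space let $\gamma_u(x)=u^{-k/2}e^{-\pi|x|^2/u}$, so that $\gamma_u*\gamma_v=\gamma_{u+v}$. Call a random vector *standard* if its density is $\gamma_1$.

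Let $X$ be standard in a subspace that is stable under the $A_i$, and let $y\ne0$ lie in that subspace. By (1), $[X,y]$ has density $\gamma_{|y|^2}$ on $\mathbb R^d$. Hence
$$\mathbb E\,\gamma_u([X,y])=\gamma_{u+|y|^2}(0)=(u+|y|^2)^{-d/2}.\tag{2}$$
This also holds for $y=0$.

**Polar coordinates.** Write $Rf(\theta)=\int_{\mathbb S\cap H_\theta}f$. Integrals over spheres are taken with respect to surface measure. Then
$$S_L-S_K=\frac1m\,R(\rho_L^m-\rho_K^m),\tag{3}$$
$$|L|-|K|\ \ge\ \frac1m\int_{\mathbb S}\rho_K^d\,(\rho_L^m-\rho_K^m).\tag{4}$$
To obtain (4), note that $\int_a^br^{N-1}dr\ge a^d\int_a^br^{m-1}dr$ for all $a,b>0$, in either order. Take $a=\rho_K(e)$ and $b=\rho_L(e)$, and integrate over $e\in\mathbb S$.

## 3. Proof of Theorem 1(a)

The hypothesis $m\le d+2$ forces $n=2$ or $d\le2$.

### The case $n=2$

Given $e=(x,y)\in\mathbb S$ with $x,y\in\mathbb R^d$, put $c=2(x\cdot y)/|x|^2$, or $c=0$ if $x=0$. Then $\theta=(y-cx,\,x)$ is a unit vector. Polarizing (1) gives
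$$A_ie\cdot A_k\theta=A_ix\cdot A_ky+A_iy\cdot A_kx-c\,\delta_{ik}|x|^2=\delta_{ik}\,(2x\cdot y-c|x|^2)=0.$$
So $H_\theta=V_e$, since both spaces have dimension $d$. The inequality $S_K(\theta)\le S_L(\theta)$ therefore says that $\rho_K(e)\le\rho_L(e)$. Hence $K\subset L$.

### The case $d\le2$

Here the space is $\mathbb R^n$ or $\mathbb C^n$, because for $d=2$ condition (1) makes $A_1$ multiplication by $\pm i$. Put $f=\rho_L^m-\rho_K^m$. By (3), $Rf\ge0$. By (4), it suffices to show that $\int_{\mathbb S}f\rho_K^d\ge0$.

**Step 1: a monotone quantity.** For $u>0$ let
$$W_u(x)=\int_K\gamma_u([z,x])\,dz .$$
This is a bounded function of $x$. For $r>0$ and $\theta\in\mathbb S$, slicing $K$ parallel to $H_\theta$ and rescaling gives
$$W_u(r\theta)=r^{-d}\int_{V_\theta}\operatorname{vol}_m\Big(K\cap\big(H_\theta+\tfrac{\sqrt u}{r}\,t\big)\Big)\,\gamma_1(t)\,dt.\tag{5}$$
By Brunn's theorem, $W_u(r\theta)$ is nonincreasing in $u$.

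**Step 2: averaging in two ways.** Let $e,\theta$ be the first two columns of a Haar-distributed matrix in $O(n)$ or $U(n)$, respectively. Each is uniform on $\mathbb S$. Given $e$, the vector $\theta$ is uniform on $\mathbb S\cap H_e$, and the same holds with the roles exchanged. Let $r$ be independent of $(e,\theta)$ and distributed as the length of a standard vector in $\mathbb R^m$. Consider
$$F(u)=\mathbb E\big(f(e)\,W_u(r\theta)\big).$$

Conditioning on $(r,\theta)$ replaces $f(e)$ by its mean over $\mathbb S\cap H_\theta$, which is nonnegative. So $F$ is nonincreasing.

Now condition on $e$ instead. Then $r\theta$ is standard in $H_e$. Both $V_e$ and $H_e$ are stable under the $A_i$, so $[r\theta,z]=[r\theta,P_ez]$, and (2) gives
$$F(u)=\mathbb E\Big(f(e)\int_K(u+|P_ez|^2)^{-d/2}\,dz\Big).$$
The inequality $F'(u)\le0$ now reads
$$\int_{\mathbb S}f(e)\int_{H_e}\frac{\operatorname{vol}_d\big(K\cap(V_e+y)\big)}{(u+|y|^2)^{(d+2)/2}}\,dy\,de\ \ge\ 0.\tag{6}$$

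**Step 3: letting $u\to0$.** Choose $T$ with $K\subset\{|z|\le T\}$, and divide (6) by
$$Z_u=\int_{\{y\in\mathbb R^m:\ |y|\le T\}}(u+|y|^2)^{-(d+2)/2}\,dy .$$
Since $m\le d+2$, we have $Z_u\to\infty$ as $u\downarrow0$. The integrand stays bounded outside every neighbourhood of $0$. Hence the probability densities $Z_u^{-1}(u+|y|^2)^{-(d+2)/2}$ on $\{|y|\le T\}$ concentrate at $0$.

The normalized inner integral in (6) therefore tends to $\operatorname{vol}_d(K\cap V_e)=\kappa_d\rho_K(e)^d$, and it is at most $\kappa_dT^d$. Dominated convergence gives $\int_{\mathbb S}f\rho_K^d\ge0$. ∎

## 4. Proof of Theorem 1(b)

Now $m>d+2$. Write points of $\mathbb R^N$ as $x=(x',x'')\in\mathbb R^d\times\mathbb R^m$, and let $(X,Y)$ be standard in this space. For $u>0$, the vector $(\sqrt uX,Y)$ has density $\varphi_u(x)=\gamma_u(x')\gamma_1(x'')$. Define
$$p_u(e)=\int_0^\infty\varphi_u(re)\,r^{m-1}dr=c_m\,u^{-d/2}\big(|e'|^2/u+|e''|^2\big)^{-m/2},\qquad e\in\mathbb S,$$
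where $c_m>0$ depends only on $m$. This function is smooth and invariant.

**Step 1: every section integral is convex in $u$.** In polar coordinates, $Rp_u(\theta)=\int_{H_\theta}\varphi_u$. This is the density at $0$ of the Gaussian vector
$$[(\sqrt uX,Y),\theta]=\sqrt u\,[X,\theta']+[Y,\theta''].$$
Therefore
$$Rp_u(\theta)=\big(u|\theta'|^2+|\theta''|^2\big)^{-d/2},\tag{7}$$
which is a convex function of $u>0$.

**Step 2: an integral that is not convex in $u$.** Consider the norm $\|x\|=(|x'|^4+|x''|^4)^{1/4}$, and put
$$h(u)=\int_{\mathbb S}\|e\|^{-d}p_u(e)\,de=\int_{\mathbb R^N}\|x\|^{-d}\varphi_u(x)\,dx=\mathbb E\,\big(u^2|X|^4+|Y|^4\big)^{-d/4}.$$
Since $m>d$, the last expression is finite, continuous and strictly decreasing on $[0,\infty)$. Moreover,
$$\frac{h(0)-h(u)}u=\mathbb E\left(\frac{|X|^2}{|Y|^{d+2}}\;q\Big(\frac{u|X|^2}{|Y|^2}\Big)\right),\qquad q(t)=\frac{1-(1+t^2)^{-d/4}}t .$$
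The function $q$ is bounded on $(0,\infty)$ and tends to $0$ at $0$. Since $m>d+2$, the variable $|X|^2|Y|^{-d-2}$ is integrable. By dominated convergence, the right derivative of $h$ at $0$ vanishes.

A strictly decreasing function with this property cannot be convex. By continuity, there are $u_1,u_2>0$ with $2h(\frac{u_1+u_2}2)>h(u_1)+h(u_2)$. Put
$$w=2p_{(u_1+u_2)/2}-p_{u_1}-p_{u_2}.$$
By (7) and the choice of $u_1,u_2$,
$$Rw\le0\quad\text{on }\mathbb S,\qquad\int_{\mathbb S}\|e\|^{-d}\,w(e)\,de>0.\tag{8}$$

**Step 3: the bodies.** Let
$$L=\{x:\ \|x\|^2+\eta|x|^2\le1\}.$$
By (8), we can fix $\eta>0$ so small that $\int_{\mathbb S}\rho_L^d\,w>0$. For small $\delta>0$, define $K$ by
$$\rho_K^m=\rho_L^m+\delta w.$$
Both bodies are smooth and invariant, and $L$ is convex.

The squared Minkowski functional of $L$ has Hessian at least $2\eta I$ away from the origin. The corresponding Hessian for $K$ is homogeneous of degree $0$, and converges to that of $L$ uniformly on $\mathbb S$ as $\delta\to0$. For small $\delta$ it is thus positive definite away from the origin, so $K$ is convex.

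Finally, (3) and (4), with $K$ and $L$ exchanged, give
$$S_K-S_L=\frac\delta m\,Rw\le0,\qquad |K|-|L|\ge\frac\delta m\int_{\mathbb S}\rho_L^d\,w>0 .$$
This completes the proof of Theorem 1. ∎

## 5. Supplement: powers of the Laplacian

Rubin also proves a comparison theorem valid in all dimensions, of the type introduced in [KYY]. It is not needed for Theorem 1, but it follows from the argument of Section 3 with a radial weight inserted. Such weights are also used in [KYY, R]. Extend $S_K$ to $\mathbb R^N\setminus\{0\}$ by $S_K(r\theta)=r^{-d}S_K(\theta)$.

**Theorem 2** ([R, Theorem 5.8]). *Let $K,L$ be smooth invariant convex bodies, and let $j\ge0$ be an integer with $m-d-2\le2j<m$. If $(-\Delta)^jS_K\le(-\Delta)^jS_L$ on $\mathbb S$, then $|K|\le|L|$.*

*Proof.* We first derive a form of the Fourier formula for sections (compare [K2, KKZ]). Let $\psi$ be a Schwartz function, and write $\widehat\psi(\xi)=\int\psi(x)e^{-2\pi ix\cdot\xi}dx$. Since
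$$\gamma_\varepsilon([z,x])=\gamma_\varepsilon([x,z])=\int_{\mathbb R^d}e^{-\pi\varepsilon|\lambda|^2}e^{-2\pi i\,x\cdot g_\lambda z}\,d\lambda,$$
we have
$$\int_{\mathbb R^N} W_\varepsilon\,\psi=\int_{\mathbb R^d}e^{-\pi\varepsilon|\lambda|^2}\int_K\widehat\psi(g_\lambda z)\,dz\,d\lambda .$$
By invariance of $K$, we may replace $g_\lambda z$ by $|\lambda|z$.

Let $\varepsilon\downarrow0$. On the left, $W_\varepsilon\uparrow S_K$ by (5), and $S_K(x)\le C|x|^{-d}$. On the right, $\int|\widehat\psi(|\lambda|z)|\,d\lambda\le C|z|^{-d}$. Dominated convergence and polar coordinates give
$$\int_{\mathbb R^N} S_K\,\psi=\frac1m\int_{\mathbb S}\rho_K(e)^m\int_{\mathbb R^d}\widehat\psi(|\lambda|e)\,d\lambda\,de.\tag{9}$$
The same identity holds for $L$.

Fix $u>0$ and $z\neq0$, and let $\Phi(x)=\gamma_u([z,x])\,e^{-\pi|x|^2}$. For $e\in\mathbb S$ write
$$a=u+|P_ez|^2,\qquad b=u+|z|^2=a+|[e,z]|^2 .$$
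The Gaussian $\Phi$ factors over $V_{z/|z|}\oplus H_{z/|z|}$. Transforming each factor gives
$$\widehat\Phi(re)=b^{-d/2}\exp\big(-\pi r^2(1-|[e,z]|^2/b)\big)=b^{-d/2}e^{-\pi r^2a/b}.$$

Put $f=\rho_L^m-\rho_K^m$ and $D=(-\Delta)^j(S_L-S_K)$. The function $D$ is nonnegative. It is homogeneous of degree $-d-2j>-N$, hence locally integrable.

Apply (9) to $\psi=(-\Delta)^j\Phi$, for which $\widehat\psi(re)=(2\pi r)^{2j}\widehat\Phi(re)$, and integrate by parts on the left. The boundary terms on $\{|x|=\varepsilon\}$ are $O(\varepsilon^{m-2j})$ and vanish in the limit. We obtain
$$\int_{\mathbb R^N}D(x)\,e^{-\pi|x|^2}\gamma_u([z,x])\,dx=c\int_{\mathbb S}f(e)\,b^{\,j}a^{-d/2-j}\,de,\tag{10}$$
where $c>0$ depends only on $d,m,j$.

Fix $v>0$ and integrate (10) in $z$ against the weight $\mathbf 1_K(z)(v+|z|^2)^{-j}$. This weight is a positive mixture of indicators of the symmetric convex bodies $K\cap\{|z|\le s\}$. By (5) applied to these bodies, the resulting left side is nonincreasing in $u$. Differentiating in $u$ and then setting $v=u$ yields
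$$\int_{\mathbb S}f(e)\int_K a^{-(d+2j+2)/2}\Big(\frac d2+j-j\,\frac ab\Big)\,dz\,de\ \ge\ 0.$$

Write $z=t+y$ with $t\in V_e$ and $y\in H_e$, so that $a=u+|y|^2$ and $b=a+|t|^2$. The integral of the factor in parentheses over $\{t:t+y\in K\}$ is uniformly bounded. As $(u,y)\to0$, it tends to $(\frac d2+j)\kappa_d\rho_K(e)^d$, because $a/b\to0$ for every $t\ne0$.

Since $d+2j+2\ge m$, the kernel $(u+|y|^2)^{-(d+2j+2)/2}$, normalized on $\{|y|\le T\}$, concentrates at $0$ as in Step 3 of Section 3. Hence $\int_{\mathbb S}f\rho_K^d\ge0$, and (4) finishes the proof. ∎
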